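\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qb}{\overline{\mathbb{Q}}_p}
\newcommand{\GD}{G_{\mathbb{Q}_p,\Delta}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\hot}{\widehat{\otimes}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Kos}{\operatorname{Kos}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pro}[thm]{Proposition}
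\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Zeta classes of Hilbert modular forms in the cohomology of powers of Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a totally real field of degree $d$ in which $p\geq5$ splits completely, and let $\TT$ be the big Hecke algebra of a modular mod $p$ representation of $G_F$ with non-solvable image. We construct an integral class over $\TT$ in the degree $d$ Iwasawa cohomology of $\prod_{v\mid p}G_{F_v}$. Its dual exponentials are the critical $L$-values of the cyclotomic twists of all Hilbert modular forms in the family. No ordinarity or finite slope condition is imposed. We deduce that the twisted $L$-values of one form are governed by at most $2^d$ bounded measures, also when the form is supercuspidal above $p$. Finally, we obtain $p$-adic $L$-functions for central values on the whole self-dual deformation space, and use them to propagate non-vanishing along congruences.
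\end{abstract}

\tableofcontents

\section{Introduction}

Z\'abr\'adi \cite{Z2} described the representations of a direct power $\GD$ of $\Gal(\Qb/\Qp)$ by multivariable $(\varphi,\Gamma)$-modules. Pal and Z\'abr\'adi \cite{PZ} computed their cohomology in these terms, in the hope of applications to Iwasawa theory and to the $p$-adic Langlands programme.

One basic problem of Iwasawa theory leads directly to this cohomology. Let $F$ be totally real of degree $d$, and let $V$ be the Galois representation of a Hilbert modular form over $F$. Kato \cite{Ka1} and Perrin-Riou \cite{PR} predict a \emph{zeta element} in $\bigwedge^dH^1_{Iw}(F,V^*(1))$ which encodes the critical $L$-values of the cyclotomic twists of $V$. It should exist for every type of reduction at $p$, and it should vary over the whole deformation space. If $p$ splits completely, then the critical values depend only on its image in $\bigotimes_{v\mid p}H^1_{Iw}(F_v,V^*(1))$. This image is a cohomology class of degree $d$ for the group $\prod_{v\mid p}G_{F_v}=\GD$.

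The goal of this paper is to construct a class with the properties predicted for this image. Let $p\geq5$, and let $\TT$ be the big Hecke algebra of a residual representation with non-solvable image. We define a finitely generated $\TT$-module $\VV$ with an action of $\GD$ and a class
\[
\mathbf z\in H^d(\GD,\VV\hot\Lambda^\sharp)\ ,
\]
where $\Lambda$ is the cyclotomic Iwasawa algebra. Every cuspidal representation $\pi$ in the family gives a specialization $\mathbf z_\pi$. The main result (Theorem \ref{main}) says that the dual exponential of $\mathbf z_\pi$ at a critical character $\chi$ is the algebraic part of $L(\pi\otimes\chi,1/2)$, with the Euler factors at $p$ removed. There is no condition on $\pi_v$, or on the residual representation, at the places $v\mid p$.

\subsection{Outline of the paper}

Section \ref{local} is local. We attach to an admissible representation of $\GL_2(\Qp)^\Delta$ a universal representation of $\GD$ of prescribed type, and show that it is finitely generated. We then use the Herr complex of \cite{PZ} to turn cohomology classes of the diagonal torus into cohomology classes of $\GD$. Under this map the dual exponential becomes evaluation at a vector of the Kirillov model.

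In section \ref{global} we apply this to the completed cohomology of Hilbert modular varieties. For $F=\mathbb Q$ the path from $0$ to $\infty$ is a linear form on completed cohomology. For $d>1$ the corresponding cycle contains a torus made from the units of $F$, and this torus does not lift to infinite level. We show that the cycle defines instead a class of degree $d$ for the diagonal torus at $p$, which is what the Herr complex needs. Leopoldt's conjecture is not used.

Section \ref{appl} contains two applications. Theorem \ref{measures} expresses the twisted $L$-values of one form through at most $2^d$ bounded measures and purely local factors. Theorem \ref{central} constructs $p$-adic $L$-functions for central values over the self-dual deformation space. Under mild local hypotheses it follows that a non-zero central value stays non-zero for all sufficiently congruent forms with the same local signs, whatever their weight and their level at $p$ (Corollary \ref{open}).

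\subsection{Relation to Iwasawa theory}

For $F=\mathbb Q$ the zeta element is due to Kato \cite{Ka2}. It was extended over deformation spaces by Nakamura \cite{Na} and by Colmez and Wang \cite{CW}. The idea of reading its localization at $p$ from a modular symbol through the $p$-adic Langlands correspondence comes from \cite{E1,Zh,CW,EPW}, and it is our starting point.

For $F\neq\mathbb Q$, $p$-adic $L$-functions have been constructed for nearly ordinary families \cite{Di} and for families of finite or nearly finite slope \cite{BH,BDJ}. These constructions need an eigenvector of $U_v$ with non-zero eigenvalue, so they do not apply when some $\pi_v$ is supercuspidal. The conjectures of Loeffler \cite{Lo} over deformation spaces assume a Panchishkin condition, which we do not need. For $F=\mathbb Q$ and good supersingular reduction, Theorem \ref{measures} has the shape of the decompositions of Pollack \cite{Po} and Sprung \cite{Sp}. Section \ref{seccentral} relies on the local sign decomposition of Burungale, Kobayashi, Nakamura and Ota \cite{BKNO}.

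We do not prove that $\mathbf z$ comes from a class in global Galois cohomology, so we obtain no bounds for Selmer groups. We also do not prove that the interpolation formula characterizes $\mathbf z$.

\subsection{Relation to the $p$-adic Langlands programme}

The module $\VV$ is a variant of the functors of Breuil \cite{Br} and Z\'abr\'adi \cite{Z1}. At a classical point that is non-ordinary above $p$, its fibre is a sum of copies of the external tensor product of the local Galois representations. The proof follows Emerton's density argument \cite{E2}. Related compatibilities are proved in \cite{CT} for Hilbert modular varieties, under a local irreducibility hypothesis on the residual representation, and in \cite{Pan} for definite quaternion algebras. The vanishing theorem of Caraiani and Tamiozzo \cite{CT} is our main global input, and it is the reason for the hypothesis of non-solvable image.

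\subsection{Notations}

Throughout, $p\geq5$ splits completely in $F$, and $\Delta$ is the set of places above $p$. We fix an isomorphism $\mathbb C\cong\Qb$. It identifies $\Delta$ with the set of real places. The coefficient field $L\subset\Qb$ is finite over $\Qp$, with integers $\OO$, uniformizer $\varpi$ and residue field $k$. We enlarge it whenever necessary, and extend linear maps to $\Qb$ without comment. Pontryagin duals are written $(\cdot)^\vee$ and linear duals $(\cdot)^*$.

Class field theory sends uniformizers to geometric Frobenius elements. The cyclotomic character $\varepsilon$ has Hodge--Tate weight $1$. Put $\Gamma:=\Gal(F(\mu_{p^\infty})/F)=\Zp^\times$ and $\Lambda:=\OO[[\Gamma]]$. Both $\GD$ and $(\Qp^\times)^\Delta$ map to $\Gamma$ by the product of the characters $\varepsilon$. We write $\Lambda^\sharp$ for $\Lambda$ with the action of these groups through the inverse of this map.

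Put $G:=\GL_2(\Qp)$. Let $B$ be the upper triangular subgroup and $K(m)$ the principal congruence subgroup of level $p^m$. We use the matrices
\[
h(a):=\begin{pmatrix}a&0\\0&1\end{pmatrix},\quad
u(b):=\begin{pmatrix}1&b\\0&1\end{pmatrix},\quad
\mathsf w:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
g_{b,n}:=u(b)h(p^n)\ .
\]
The $h(a)$ and $u(b)$ generate the mirabolic group $P$. The exact functor of \cite{Z2} from representations of $\GD$ to \'etale $(\varphi_\Delta,\Gamma_\Delta)$-modules is denoted by $\DD$. It is Fontaine's functor when there is one factor. We write $X_v,\varphi_v,\psi_v,\sigma_{a,v}$ ($a\in\Zp^\times$) for the variable and the operators at $v$, and drop $v$ when there is one factor.

\section{From the mirabolic group to the cohomology of $\GD$}\label{local}

\subsection{The module $N(Y)$}

Let $Y$ be a finite $\OO[G_{\Qp}]$-module and $D:=\DD(Y)$. We recall the following from Chapters II and III of \cite{C1}.
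\begin{itemize}
\item[(a)] There is a $\Gamma$-stable $\OO[[X]]$-lattice $D^\sharp\subset D$ with $\psi(D^\sharp)=D^\sharp$, into which every lattice is mapped by a power of $\psi$. It contains a lattice $D^{++}$ stable under $\varphi$ and $\Gamma$, on which $\varphi$ is topologically nilpotent.
\item[(b)] The group $P$ acts on the compact module $N(Y):=\varprojlim_\psi D^\sharp$. For $x=(x_n)_{n\geq0}$ put $r(x):=x_0$. Then $r(h(p^n)x)=x_n$, and for $a\in\Zp^\times$
\begin{equation}\label{psimap}
r(u(1)x)=(1+X)r(x),\quad r(h(a)x)=\sigma_ar(x),\quad r(h(p)^{-1}x)=\psi r(x)\ .
\end{equation}
The functor $N$ is exact. It extends to lattices $Y$ by passing to the limit.
\item[(c)] The module $D^{nr}:=\bigcap_n\varphi^n(D)$ embeds in $W(\overline{\mathbb F}_p)\otimes_{\Zp}Y^{H'}$, where $H':=\Gal(\Qb/\Qp^{ab})$.
\end{itemize}
Put $\cK(Y):=N(Y)^\vee$. The next two statements are close to results of Pa\v{s}k\=unas \cite{Pa} and to Colmez's formula for the action of $\mathsf w$ \cite{C2}.

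\begin{lem}\label{borel}
Let the centre of $G$ act on $\cK(Y)$ by a continuous character with values in $\OO^\times$. There are a finite submodule $S\subset\cK(Y)$ and an integer $m$ with the following properties, where $j$ denotes any $B$-equivariant map from $\cK(Y)$ to a smooth $\OO[G]$-module.
\begin{enumerate}
\item $S$ generates $\cK(Y)$ under $P$.
\item $j(S)$ is fixed by $K(m)$.
\item Assume $p^cD^{nr}=0$. For each $y\in p^c\cK(Y)$ there is $y'\in\cK(Y)$ such that $\mathsf wj(y)=j(y')$ for all $j$.
\end{enumerate}
\end{lem}
\begin{proof}
Regard $(D^\sharp)^\vee$ as a submodule of $\cK(Y)$ via $r$. Put $S:=(D^\sharp/D^{++})^\vee$ and $S_n:=\sum_{0\leq i<p^n}g_{i,n}S$. For $x\in N(Y)$ we have
\begin{equation}\label{expand}
r(x)=\sum_{0\leq i<p^n}(1+X)^i\varphi^n\big(r(g_{i,n}^{-1}x)\big)\ .
\end{equation}
So the annihilator of $S_n$ in $D^\sharp$ is $\OO[[X]]\varphi^n(D^{++})$. These lattices decrease to $0$, hence the $S_n$ increase to $(D^\sharp)^\vee$. The translates of $(D^\sharp)^\vee$ by the $h(p^{-n})$ exhaust $\cK(Y)$. This proves (1).

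Choose $m\geq2$ such that $B\cap K(m-1)$ fixes $S$. By smoothness $j(S)$ is fixed by some $K(n)$. Assume $n>m$. Then $h(p)j(S)$ is fixed by $B\cap K(m)$ and by the lower unipotent matrices in $K(n-1)$, hence by $K(n-1)$. The $u(i)$ normalize $K(n-1)$ and $S\subset S_1$, so $K(n-1)$ fixes $j(S)$. This proves (2) by descending induction.

Let $\cK'$ be the sum of the $g_{b,n}S$ with $b\neq0$ and $n\geq v_p(b)+m$. We have
\[
\mathsf wg_{b,n}=\begin{pmatrix}-p^n/b&1\\0&b\end{pmatrix}\begin{pmatrix}1&0\\p^n/b&1\end{pmatrix},
\]
and the last matrix lies in $K(m)$. By (2), the conclusion of (3) holds for all $y\in\cK'$. Now let $x\in N(Y)$ annihilate $\cK'$. Since the $S_n$ exhaust $(D^\sharp)^\vee$, we have $r(g_{i,m}^{-1}x)=0$ for $p\nmid i$. Then \eqref{expand} gives $r(x)=\varphi\psi r(x)$. The same holds for $h(p^n)x$ for all $n\in\mathbb Z$, as $\cK'$ is stable under $h(p)^{\pm1}$. Hence $r$ embeds the annihilator of $\cK'$ in $D^{nr}$, and $p^c\cK(Y)\subset\cK'$.
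\end{proof}

Let $V$ be an absolutely irreducible two-dimensional $L$-representation of $G_{\Qp}$, and let $W^\circ$ be a stable lattice in $W:=V^*(1)$. By \cite{C2,CDP} there is an irreducible admissible unitary Banach representation $\Pi(V)$ of $G$, with central character $\varepsilon^{-1}\det V$, such that
\begin{equation}\label{dualPi}
\Pi(V)^*\cong N(W^\circ)[1/p]\quad\text{as representations of }P\ .
\end{equation}

\begin{cor}\label{BG}
Every continuous $B$-equivariant map $\iota$ from $\Pi(V)$ to a unitary Banach representation $H$ of $G$ is $G$-equivariant.
\end{cor}
\begin{proof}
Let $\Pi^\circ\subset\Pi(V)$ be the lattice dual to $N(W^\circ)$, so that $\Pi^\circ/\varpi^n=\cK(W^\circ/\varpi^n)$. As $W^{H'}=0$, the group $(W/W^\circ)^{H'}$ is killed by some $p^c$. Choose bounded open $G$-stable lattices $\Pi^1\supset\Pi^\circ$ and $H^\circ\supset\iota(\Pi^1)$. Apply Lemma \ref{borel}(3) to the maps from $\Pi^\circ/\varpi^n$ to $\Pi^1/\varpi^n$ and to $H^\circ/\varpi^n$. We get $p^c(\iota(\mathsf wy)-\mathsf w\iota(y))\in\varpi^nH^\circ$ for all $y\in\Pi^\circ$ and all $n$. So $\iota$ commutes with $\mathsf w$.
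\end{proof}

\subsection{Kirillov vectors}\label{seckir}

Let $V$ be a two-dimensional de Rham representation of $G_{\Qp}$ with Hodge--Tate weights $a>b$. Assume that its Frobenius semisimplified Weil--Deligne representation is $\operatorname{rec}(\pi\otimes|\det|^{1/2})$, where $\pi$ is an irreducible generic smooth representation of $G$.

Put $A:=\operatorname{Sym}^{a-b-1}\otimes\det^b$ and $J:=\{1-a,\dots,-b\}$. As a representation of $P$, $A$ is the space of polynomials $Q(x)$ of degree $<a-b$, with $u(\beta)Q=Q(x-\beta)$ and $h(y)Q=y^{a-1}Q(x/y)$. It has the basis
\[
w_j:=x^{j+a-1}/(j+a-1)!\qquad(j\in J)\ ,
\]
and $h(y)w_j=y^{-j}w_j$. Let $\zeta_{p^n}:=e^{2\pi i/p^n}$, and let $e_p$ be the character of $\Qp/\Zp$ with $e_p(p^{-n})=\zeta_{p^n}^{-1}$. Over $\Qb$ we identify $\pi$ with its Kirillov model for $e_p$. This model contains $C^\infty(\Zp^\times,\Qb)$.

If $V$ is absolutely irreducible, put $W:=V^*(1)$. Otherwise $V$ contains a character $\delta$ of weight $a$, because $H^1_g$ vanishes for characters of negative weight. In that case let $W:=\delta^{-1}\varepsilon$, which is a quotient of $V^*(1)$. In both cases $\Fil^{a-1}D_{dR}(W)$ is a line. Let $\omega$ be a basis of it over $\Qb$, and let $W^\circ\subset W$ be a stable lattice.

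The module $\DD(W^\circ)^\sharp$ is overconvergent. For large $n$ there are continuous maps $\varphi^{-n}$ from it to $\Fil^0\big(\Qp(\zeta_{p^n})((t))\otimes D_{dR}(W)\big)$, whose images generate this module. They are semilinear for $1+X\mapsto\zeta_{p^n}e^{t/p^n}$, and $\varphi^{-n}\circ\psi=p^{-1}\operatorname{Tr}\circ\varphi^{-n-1}$ (see \cite[\S4.6]{Do}). For $x\in N(W^\circ)$ and $j\in J$, write the coefficient of $t^j$ in $\varphi^{-n}(x_n)$ as $d_{j,n}(x)\omega$. There are no terms of degree below $1-a$. For $c\in C^\infty(\Zp^\times,\Qb)$ we define a continuous linear form $y(c,j)$ on $N(W^\circ)$ by
\begin{equation}\label{ydef}
\langle x,y(c,j)\rangle:=p^{-n}\sum_{\alpha\in(\mathbb Z/p^n)^\times}c(\alpha)\,\sigma_\alpha(d_{j,n}(x))\qquad(n\gg0)\ .
\end{equation}
Here $\sigma_\alpha$ acts on $\Qp(\zeta_{p^n})$ only, and the result is mapped to $\Qb$ by multiplication. The sum does not depend on $n$. The definitions give, for $\alpha\in\Zp^\times$ and $\beta\in\Qp$,
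\begin{equation}\label{yaction}
\begin{split}
h(\alpha)y(c,j)&=\alpha^{-j}y(c(\alpha\,\cdot),j)\ ,\\
u(\beta)y(c,j)&=\sum_{l=0}^{j+a-1}\frac{(-\beta)^l}{l!}\,y(e_p(\beta\,\cdot)c,j-l)\ .
\end{split}
\end{equation}

\begin{pro}\label{kirillov}
There are a unitary Banach representation $\Pi$ of $P$ with unit ball $\Pi^\circ$, a dense $P$-stable subspace $\Pi^{lp}$ with a $P$-equivariant embedding in $\pi\otimes A$, and a continuous $P$-equivariant injection $\Hom_\OO(\Pi^\circ,\OO)\to N(W^\circ)$, with the following properties.
\begin{enumerate}
\item $\Pi^\circ/\varpi$ is finitely generated over $\OO[P]$.
\item The $y(c,j)$ lie in $\Pi^{lp}\otimes\Qb$. For a suitable choice of $\omega$ we have $y(c,j)=c\otimes w_j$ for all $c$ and $j$.
\item Assume that $V$ is reducible, or that $\pi$ is a principal series induced from characters which differ on $\Zp^\times$. Then every $G$-equivariant map from $\pi\otimes A$ to a unitary Banach representation is continuous on $\Pi^{lp}$.
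\end{enumerate}
If $V$ is absolutely irreducible, then $\Pi=\Pi(V)$ and $\Pi^{lp}=\pi\otimes A$ as representations of $G$.
\end{pro}
\begin{proof}
\emph{Step 1: $V$ is absolutely irreducible.} Let $\Pi^\circ\subset\Pi(V)$ be dual to $N(W^\circ)$, and let $\Pi^{lp}$ be the space of locally algebraic vectors. By theorems of Colmez and Emerton it is isomorphic to $\pi\otimes A$ \cite{C2,E2,CDP}, and so it is dense. Statement (1) is Lemma \ref{borel}(1). Statement (3) is the theorem of Berger and Breuil \cite{BB} that $\Pi(V)$ is then the universal unitary completion of $\pi\otimes A$. The forms \eqref{ydef} are the vectors supported on $\Zp^\times$ in Colmez's Kirillov model of $\Pi^{lp}$, so they are locally algebraic. See \cite[\S VI.5--6]{C2}, or \cite[\S4.3]{CW} and \cite[Prop.~4.12]{Do}.

\emph{Step 2: $V$ is reducible.} Let $\Pi$ be the space of continuous functions on $\Qp$ vanishing at infinity, with $u(\beta)f=f(x-\beta)$ and $h(y)f=W(y)^{-1}f(x/y)$. Let $\Pi^{lp}$ consist of the compactly supported functions that are locally polynomial of degree $<a-b$. The function $1_{\Zp}$ generates $\Pi^\circ/\varpi$, which gives (1).

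Let $\nu(y):=\delta(y)y^{-a}$. This smooth character is a subobject of the Weil--Deligne representation of $V$. Hence the Kirillov model of $\pi$ contains $\nu\cdot C_c^\infty(\Qp)$ \cite[\S3]{JL}. The map
\[
f\cdot Q\ \longmapsto\ \Big(y\mapsto\nu(y)\int_{\Qp}f(x)e_p(xy)\,dx\Big)\otimes Q\qquad(f\in C_c^\infty(\Qp),\ Q\in A)
\]
is a $P$-equivariant embedding of $\Pi^{lp}$ in $\pi\otimes A$.

Let $\iota$ be a $P$-equivariant map from $\Pi^{lp}$ to a unitary representation. There is a constant $C$ with $\|\iota(1_{\beta+p^n\Zp}(x-\beta)^l)\|\leq Cp^{-nl}$ for all $\beta$, $n$ and $l<a-b$. Expand $f\in\Pi^{lp}$ on the balls $\beta+p^n\Zp$ and let $n\to\infty$. The terms with $l>0$ tend to $0$, so $\|\iota(f)\|\leq C\sup|f|$. This is (3).

The module $\DD(W^\circ)$ has a basis $e$ with $\varphi(e)=W(p)e$ and $\sigma_\alpha(e)=W(\alpha)e$. We send a bounded measure $\mu$ on $\Qp$ to the element of $N(W^\circ)$ with
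\[
x_n=W(p)^n\int_{p^{-n}\Zp}(1+X)^{p^nx}\,d\mu(x)\cdot e\ .
\]
This map is injective and $P$-equivariant. We have $e=gt^{1-a}\omega$ for a unit $g$ of $\Qp(\zeta_{p^{n_0}})\otimes\Qb$, with $n_0$ large. Therefore
\[
\varphi^{-n}(x_n)=\int_{p^{-n}\Zp}e_p(-x)e^{tx}\,d\mu(x)\cdot gt^{1-a}\omega\ .
\]
So $y(c,j)$ is integration against $w_j$ times the Fourier transform of the function $\alpha\mapsto c(\alpha)\sigma_\alpha(g)$ on $\Zp^\times$. In particular it lies in $\Pi^{lp}\otimes\Qb$.

\emph{Step 3: normalization.} In both cases $c\otimes w_j\mapsto y(c,j)$ is a non-zero map from $C^\infty(\Zp^\times)\otimes A$ to $\pi\otimes A$. By \eqref{yaction} it commutes with $u(\Qp)$ and $h(\Zp^\times)$. The endomorphisms of $A$ commuting with $\operatorname{Lie}P$ are scalars, so it comes from a map $C^\infty(\Zp^\times)\to\pi$. Equivariance under $u(\Qp)$ makes this map multiplication by a function on $\Zp^\times$. Equivariance under $h(\Zp^\times)$ makes the function constant. We rescale $\omega$ so that the constant is $1$.
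\end{proof}

\subsection{The Galois module of an admissible representation}

In this subsection $\Delta$ can be any finite set. Let $M$ be a compact $\OO$-module with a continuous action of $P^\Delta$, and let $Y$ be a finite $\OO[\GD]$-module. A \emph{$\psi$-map} is a continuous $\OO$-linear map $r$ from $M$ to a finitely generated $\OO[[X_v\mid v\in\Delta]]$-submodule of $\DD(Y)$ which satisfies \eqref{psimap} in each variable. For profinite $Y$, a $\psi$-map is a compatible system of $\psi$-maps for the finite quotients of $Y$.

\begin{lem}\label{lift}
Let $Y_v$ $(v\in\Delta)$ be representations of $G_{\Qp}$, all finite free over $\OO/\varpi^n$ or all finite free over $\OO$. The $\psi$-maps $M\to\DD(\boxtimes_vY_v)$ correspond bijectively to the continuous $P^\Delta$-equivariant maps $M\to\hot_vN(Y_v)$.
\end{lem}
\begin{proof}
Put $\psi_\Delta:=\prod_v\psi_v$. For finite $Y$, let $N_\Delta(Y)$ be the module of sequences $(x_l)_{l\geq0}$ that lie in a lattice of $\DD(Y)$ and satisfy $\psi_\Delta x_{l+1}=x_l$. A $\psi$-map $r$ amounts to the equivariant map $x\mapsto(r(\prod_vh_v(p^l)x))_l$ to $N_\Delta(Y)$. So we must show that $\hot_vN(Y_v)\to N_\Delta(\boxtimes_vY_v)$ is bijective.

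For $n=1$ we have $\DD(\boxtimes_vY_v)=(\hot_v\DD(Y_v)^\sharp)[\prod_vX_v^{-1}]$. By (a), a power of $\psi_\Delta$ maps any lattice into $\hot_v\DD(Y_v)^\sharp$, and the claim follows. The general case follows by induction and passage to the limit, because $N$ is exact and $N_\Delta$ is left exact.
\end{proof}

Let $R$ be a complete noetherian local $\OO$-algebra with maximal ideal $\mm$ and residue field $k$. For each $v$ let $\mathbb Y_v$ be a continuous representation of $G_{\Qp}$ on $R^2$. Let $E_v$ be the image of $R[G_{\Qp}]$ in $M_2(R)$, and put $E:=\bigotimes_{v,R}E_v$. This is a finite $R$-algebra, and finitely generated $E$-modules are continuous representations of $\GD$. We take $L$ so large that the simple $E_v$-modules are absolutely simple.

\begin{pro}\label{universal}
Let $M$ be a compact $R[G^\Delta]$-module that is finitely generated over $\OO[[\GL_2(\Zp)^\Delta]]$. Assume that the centre of $G^\Delta$ acts through a character with values in $R^\times$. There are a finitely generated $E$-module $\VV(M)$ and an $R$-linear $\psi$-map $M\to\DD(\VV(M))$ which induces a bijection
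\[
\Hom_E(\VV(M),Y)\cong\{R\text{-linear }\psi\text{-maps }M\to\DD(Y)\}
\]
for every finitely generated $E$-module $Y$.
\end{pro}
\begin{proof}
Denote the right hand side by $\Phi(Y)$. On modules of finite cardinality $\Phi$ is left exact, because $\DD$ is exact and $\OO[[X_v\mid v\in\Delta]]$ is noetherian.

We claim that $\Phi(Y)$ is finite for finite $Y$. We may assume that $Y$ is simple, so that $Y=\boxtimes_vY_v$ with $Y_v$ killed by $\mm$. By Lemma \ref{lift}, an element of $\Phi(Y)$ is a $P^\Delta$-equivariant map $j\colon\bigotimes_v\cK(Y_v)\to M^\vee[\mm]$. The centre acts on the target by a fixed character, so we can apply Lemma \ref{borel} in each variable. It shows that $j$ is determined by its restriction to the finite module $\bigotimes_vS_v$, and that $j(\bigotimes_vS_v)$ is fixed by $\prod_vK(m_v)$. This group has finitely many fixed vectors in $M^\vee$, and the claim follows.

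By the Eilenberg--Watts theorem, the restriction of $\Phi$ to finite $E/\mm^nE$-modules is represented by the finite module $\VV_n:=\Phi((E/\mm^nE)^\vee)^\vee$. The universal property gives $\VV_{n+1}/\mm^n\VV_{n+1}=\VV_n$. Hence $\VV(M):=\varprojlim_n\VV_n$ is finitely generated by Nakayama's lemma, and it has the required property.
\end{proof}

\subsection{The Herr complex and the dual exponential}

Fix a generator $\gamma$ of $1+p\Zp$. Put $T_0:=(\Zp^\times)^\Delta$, and let $C_\Delta$ be its torsion subgroup. For a compact module $M$ with an action of $(\Qp^\times)^\Delta$, let $\Kos(M)$ be the Koszul cochain complex of the $2d$ operators $h_v(p)^{-1}-1$ and $h_v(\gamma)-1$ on $M^{C_\Delta}$.

The complex $\Psi\Gamma^\bullet(\DD(Y))$ of \cite{PZ} is the Koszul complex of the $\psi_v-1$ and $\sigma_{\gamma,v}-1$ on $\DD(Y)^{C_\Delta}$. By \cite[Thms.~2.1.9 and 2.7.7]{PZ} and d\'evissage, it computes $H^\bullet(\GD,Y)$ for finite $Y$. By \eqref{psimap}, a $\psi$-map gives a morphism between the two complexes. For a finite quotient $\Lambda'$ of $\Lambda^\sharp$ we have $\DD(Y\otimes\Lambda')=\DD(Y)\otimes\Lambda'$. The cohomology groups of finite $\GD$-modules are finite, so we may pass to the limit. Thus a $\psi$-map $r\colon M\to\DD(Y)$ induces
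\begin{equation}\label{transfer}
r_*\colon H^d\Kos(M\hot\Lambda^\sharp)\longrightarrow H^d(\GD,Y\hot\Lambda^\sharp)\ .
\end{equation}
The same holds, compatibly, with $\Lambda^\sharp$ replaced by $\chi^{-1}$ for a character $\chi$ of $\Gamma$.

Let $\lambda\in H^d\Kos(M\otimes\chi^{-1})$, and let $y$ be a continuous linear form on $M$ on which $T_0$ acts by $\chi^{-1}$. A cocycle representing $\lambda$ has a component indexed by the $d$ operators $h_v(\gamma)-1$. We write $\langle\lambda,y\rangle$ for the value of $y$ on this component. It does not depend on the cocycle.

Now take data $V_v,W_v,J_v,\omega_v$ as in section \ref{seckir} for each $v\in\Delta$. Call $\chi$ \emph{critical} if $\chi(\alpha)=\eta(\alpha)\alpha^j$ with $\eta$ of finite order and $j\in\bigcap_vJ_v$. For such $\chi$ put
\[
y_\chi:=\bigotimes_{v\in\Delta}y(\eta^{-1},j)\ .
\]
We have $H^2(\Qp,W_v\otimes\chi^{-1})=0$, because $W_v\otimes\chi^{-1}$ is irreducible of dimension two or a character of weight $\leq0$. By the K\"unneth formula
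\[
H^d(\GD,(\boxtimes_vW_v)\otimes\chi^{-1})=\bigotimes_{v\in\Delta}H^1(\Qp,W_v\otimes\chi^{-1})\ .
\]
We define $\exp^*$ on this space as the tensor product of the dual exponential maps of Bloch and Kato. The line $\Fil^0D_{dR}(W_v\otimes\chi^{-1})$ lies in $(\Qp(\zeta_{p^n})\otimes\Qb)t^j\omega_v$ for large $n$. We use the multiplication map $\Qp(\zeta_{p^n})\otimes\Qb\to\Qb$ and the bases $t^j\omega_v$ to regard the values of $\exp^*$ as elements of $\Qb$.

\begin{pro}\label{recip}
There is a constant $\kappa\in\Qp^\times$, depending only on $d$ and $\gamma$, such that
\[
\exp^*(r_*\lambda)=\kappa\langle\lambda,y_\chi\rangle
\]
for every critical $\chi$ and every $\lambda\in H^d\Kos\big(\hot_vN(W_v^\circ)\otimes\chi^{-1}\big)$.
\end{pro}
\begin{proof}
First let $d=1$ and $D:=\DD(W^\circ\otimes\chi^{-1})$. The operator $\psi-1$ is bijective on $D/D^\sharp$ by (a), and $\psi$ acts as the identity on the kernel and cokernel of $\psi-1$ on $D^\sharp$. So $r$ is a quasi-isomorphism from $\Kos(N(W^\circ)\otimes\chi^{-1})$ to $\Psi\Gamma^\bullet(D)$.

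The space $(D/(\psi-1))[1/p]$ is finite dimensional. Its $\Gamma$-coinvariants are $H^2=0$, so it has no $\Gamma$-invariants either. Hence $H^1[1/p]$ is spanned by classes of elements $x\in D^{\psi=1}$. By the reciprocity law of \cite[Thm.~IV.2.1]{CC} (see also \cite[Thm.~II.6]{Be}), the dual exponential of such a class is a fixed non-zero multiple of $p^{-n}\operatorname{Tr}_{\Qp(\zeta_{p^n})/\Qp}$ of the constant term of $\varphi^{-n}(x)$. After undoing the twist by $\chi$, this is \eqref{ydef} with $c=\eta^{-1}$.

For general $d$ the complex is a completed tensor product of one-variable complexes, whose terms are compact and $\OO$-flat. So $H^d[1/p]$ is spanned by products of classes of degree one. It remains to see that $r_*$ respects products up to a universal sign. The isomorphism of \cite[Thm.~2.1.9]{PZ} is the morphism of $\delta$-functors extending the identity in degree $0$. External products of Koszul complexes commute with connecting maps up to the usual signs. Therefore the compatibility follows by dimension shifting in each variable along $Y\hookrightarrow C(G_{\Qp},Y)$, with $Y$ free over $\OO/\varpi^n$. Finally, the quasi-isomorphism of \cite[Thm.~2.7.7]{PZ} is, up to signs, the product of its one-variable versions.
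\end{proof}

\section{The zeta class}\label{global}

\subsection{Completed cohomology}\label{seccc}

Fix an ideal $\nn$ of $\OO_F$ prime to $p$. Let $K^p\subset\GL_2(\widehat\OO_F^p)$ consist of the matrices with bottom row congruent to $(0,1)$ modulo $\nn$. For a neat level $K$ put
\[
Y_K:=\GL_2(F)\backslash\big((\mathbb C\smallsetminus\mathbb R)^\Delta\times\GL_2(\Ad_{F,f})/K\big)\ .
\]
Using singular cochains with compact support, we define
\[
\cC^\bullet:=\Big(\varinjlim_KC_c^\bullet(Y_K,L/\OO)\Big)^{K^p}.
\]
This is a complex of smooth $G^\Delta$-modules. It carries commuting actions of the Hecke algebra of $K^p$ and of the group $\{\pm1\}^\Delta$ of partial complex conjugations.

Choose an odd prime $\ell$ that is prime to $p\nn$, splits completely in $F$, and satisfies $\ell\not\equiv\pm1\pmod p$. Adding full level $\ell$ to $K^p$ makes all levels neat, and it gives a normal subgroup $K'$ of index prime to $p$. So $\cC^\bullet$ is a direct summand of the corresponding complex of neat tame level $K'$.

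Let $\mm$ be a maximal ideal of $\OO[T_w,S_w^{\pm1}\mid w\nmid p\ell\nn]$, with residue field $k$, in the support of $H^\bullet(\cC)$. \emph{We assume that the associated representation $\overline\rho$ of $G_F$ has non-solvable image.} Caraiani and Tamiozzo \cite[\S1.1]{CT} prove that then $H^i_c(Y_K,k)_\mm=H^i(Y_K,k)_\mm$ for neat $K$, and that these groups vanish for $i\neq d$. Put
\[
\cH:=H^d(\cC)_\mm,\qquad M:=\cH^\vee,\qquad\tH:=\Hom_\OO^{cont}(M,L)\ .
\]
We record the standard consequences (cf.\ \cite[\S8]{CT} and \cite{E2}). Let $\overline K$ be the quotient of $\GL_2(\Zp)^\Delta$ by the closure of the central subgroup $\OO_F^\times\cap K'$. It acts freely on the tower of tame level $K'$. By the vanishing theorem and the Hochschild--Serre spectral sequence, $M$ is finitely generated and projective over $\OO[[\overline K]]$. Hence $\tH$ is a direct summand of a finite power of $C(\overline K,L)$. Moreover, for every finite $\overline K$-module $\tau$,
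\begin{equation}\label{descent}
\Hom_{\overline K}(\tau,\cH)=H^d(\Hom_{\overline K}(\tau,\cC^\bullet))_\mm\ .
\end{equation}

Let $\TT$ be the closure of the Hecke algebra $\OO[T_w,S_w^{\pm1}]$ in the endomorphisms of $M$. It is a complete noetherian local ring. By \cite{Ca} there is a representation $\rho\colon G_F\to\GL_2(\TT)$ in which a geometric Frobenius at $w\nmid p\ell\nn$ has trace $T_w/Nw$ and determinant $S_w/Nw$. We normalize $\overline\rho$ to be its reduction. The centre of $G^\Delta$ acts on $\tH$ through $\varepsilon^{-1}\det\rho$. We apply Proposition \ref{universal} with $R=\TT$ and $\mathbb Y_v:=\rho^*(1)|_{G_{F_v}}$, and put
\[
\VV:=\VV(M)\ .
\]

By \eqref{descent} and the Eichler--Shimura isomorphism, the space of locally algebraic vectors of $\tH$ is, over $\Qb$,
\begin{equation}\label{locclass}
\bigoplus_\pi\Big(\bigotimes_{v\in\Delta}\pi_v\otimes A_v\Big)\otimes m(\pi),\qquad m(\pi)\cong(\pi^{p\infty})^{K^p}\otimes\Qb[\{\pm1\}^\Delta]\ .
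\end{equation}
The sum is over the cohomological cuspidal representations $\pi$ of $\GL_2(\Ad_F)$ which belong to $\mm$ and have $K^p$-fixed vectors. We call these \emph{classical}. Here $A_v=\operatorname{Sym}^{a_v-b_v-1}\otimes\det^{b_v}$, and $\pi$ has cohomology with coefficients in the dual of $A:=\bigotimes_vA_v$.

Each classical $\pi$ gives a homomorphism $x_\pi\colon\TT\to\Qb$, which determines $\pi$. Let $V_v$ be the restriction of $x_\pi\circ\rho$ to $G_{F_v}$. By \cite{Sk} it is de Rham with weights $a_v>b_v$, and the pair $(V_v,\pi_v)$ is as in section \ref{seckir}. We fix the corresponding $W_v,\Pi_v,\Pi_v^{lp},\omega_v$ and put $W_\pi:=\boxtimes_vW_v$. This is an $E$-module, on which $\TT$ acts through $x_\pi$. We call $\pi$ \emph{non-ordinary} if all the $V_v$ are absolutely irreducible.

\subsection{Local-global compatibility}

An element $c\in m(\pi)$ is a $G^\Delta$-equivariant map $\iota_c\colon\bigotimes_v\pi_v\otimes A_v\to\tH[x_\pi]$.

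\begin{pro}\label{lgc}
For every classical $\pi$ and $c\in m(\pi)$, the restriction of $\iota_c$ to $\bigotimes_v\Pi_v^{lp}$ extends to a continuous map $\hot_v\Pi_v\to\tH[x_\pi]$.
\end{pro}
\begin{proof}
We may assume that $\{\pm1\}^\Delta$ acts on $c$ by a character $s$. We first prove continuity in one variable $v$. If $V_v$ is reducible this is Proposition \ref{kirillov}(3), so assume that $V_v$ is absolutely irreducible.

Put $K^v:=\GL_2(\Zp)^{\Delta\smallsetminus\{v\}}$. Choose a non-zero finite dimensional $K^v$-stable subspace $\tau$ of $\bigotimes_{v'\neq v}\pi_{v'}\otimes A_{v'}$. Let $\zeta$ be the character by which the central subgroup $\Zp^\times$ acts on $\pi_v\otimes A_v$. Let $H$ be the $\zeta$-eigenspace in $\Hom_{K^v}(\tau,\tH^s)$. This is an admissible unitary Banach representation of $G$ with an action of $\TT$, and $H[x_\pi]\neq0$. Since $\tau$ has a central character, $H$ is a direct summand of a finite power of the $\zeta$-eigenspace $C(\GL_2(\Zp),L)_\zeta$. Let $M'$ be the $\OO$-dual of the unit ball of $H$, and let $\VV':=\VV(M')$ be given by Proposition \ref{universal} for the index set $\{v\}$.

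\emph{Step 1: a dense set of points.} Write the smooth part of $\zeta$ as $\theta_1\theta_2$, with $\theta_1\neq\theta_2$ of finite order. Let $\sigma$ be the principal series type of $(\theta_1,\theta_2)$. The irreducible smooth representations containing $\sigma$ are the principal series whose characters restrict to $\theta_1,\theta_2$ \cite{He}. The matrix coefficients of $\sigma\otimes A_v$ have no common zero, and regular functions on $\mathrm{PGL}_2$ are dense in $C(\mathrm{PGL}_2(\Zp),L)$. So their products span a dense subspace of $C(\GL_2(\Zp),L)_\zeta$. It follows that the isotypic parts of $H$ of type $\sigma\otimes A'$, with $A'$ algebraic, span a dense subspace.

Let $\Sigma$ be the set of classical $\pi'$ contributing to these isotypic parts. The ideal $I:=\bigcap_{\pi'\in\Sigma}\ker x_{\pi'}$ kills $H$ by density. Hence $I\subset\ker x_\pi$.

\emph{Step 2: the support of $\VV'$.} Each $\pi'\in\Sigma$ gives a non-zero map $\pi'_v\otimes A'_v\to H[x_{\pi'}]$. By Proposition \ref{kirillov}(3) and duality, it gives a non-zero $\TT$-linear $\psi$-map from $M'$ to $\DD$ of a lattice in $W'_v$. So there is a non-zero map $\VV'\to W'_v$. Therefore $\operatorname{Ann}_\TT\VV'\subset I\subset\ker x_\pi$. As $\VV'$ is finitely generated, its fibre at $x_\pi$ is non-zero.

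\emph{Step 3: continuity at $v$.} Since $V_v$ is absolutely irreducible, the inclusion $E_v\subset M_2(\TT)$ becomes an equality after localizing at $\ker x_\pi$. So the fibre of $\VV'$ at $x_\pi$ is a non-zero sum of copies of $W_v$. By Lemma \ref{lift} and \eqref{dualPi} we obtain a non-zero continuous $P$-equivariant map $\Pi(V_v)\to H[x_\pi]$. The central characters agree, so it is $G$-equivariant by Corollary \ref{BG}.

Evaluating at a suitable vector of $\tau$ gives a non-zero $G$-equivariant map from $\pi_v\otimes A_v$ to the locally algebraic vectors of $\tH^s[x_\pi]$. This map is continuous for the norm of $\Pi_v$. By \eqref{locclass}, the space of all $G$-equivariant maps with this source and target is
\[
\Big(\bigotimes_{v'\neq v}\pi_{v'}\otimes A_{v'}\Big)\otimes(\pi^{p\infty})^{K^p}.
\]
It is irreducible under $G^{\Delta\smallsetminus\{v\}}$ and the Hecke algebra of $K^p$. The continuous maps form a non-zero stable subspace, so all the maps are continuous.

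\emph{Step 4: joint continuity.} Choose finite sets $\Xi_v\subset\Pi_v^{lp}\cap\Pi_v^\circ$ generating $\Pi_v^\circ/\varpi$ under $P$. A continuous $P$-equivariant map $f$ from $\Pi_v$ to a unitary representation has norm $\max_{\xi\in\Xi_v}\|f(\xi)\|$. Applying this in one variable after the other gives
\[
\|\iota_c(\otimes_vy_v)\|\leq\max_{\xi_v\in\Xi_v}\|\iota_c(\otimes_v\xi_v)\|\cdot\prod_v\|y_v\|\qquad(y_v\in\Pi_v^{lp})\ .\qedhere
\]
\end{proof}

After scaling $c$, the dual of $\iota_c$ gives a map $\iota_c^*\colon M\to\hot_vN(W_v^\circ)$. By Lemma \ref{lift} and Proposition \ref{universal} it corresponds to a \emph{specialization map}
\[
\operatorname{sp}_c\colon\VV\longrightarrow W_\pi\ .
\]
It takes values in $\boxtimes_vW_v^\circ$ whenever $\iota_c$ maps $\hot_v\Pi_v^\circ$ to integral cohomology classes.

\begin{cor}\label{fibre}
The map $c\mapsto\operatorname{sp}_c$ from $m(\pi)$ to $\Hom_E(\VV,W_\pi)$ is injective. It is bijective if $\pi$ is non-ordinary.
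\end{cor}
\begin{proof}
If $\operatorname{sp}_c=0$, then $\iota_c$ vanishes on $\bigotimes_v\Pi_v^{lp}$, so $c=0$ by irreducibility. Let $\pi$ be non-ordinary. By Lemma \ref{lift}, a map $\VV\to W_\pi$ comes from a continuous $P^\Delta$-equivariant map $\hot_v\Pi(V_v)\to\tH[x_\pi]$. This map is $G^\Delta$-equivariant by Corollary \ref{BG}. So its restriction to the dense subspace $\bigotimes_v\pi_v\otimes A_v$ is some $\iota_c$.
\end{proof}

\subsection{The modular symbol}

For an open subgroup $U\subset\widehat\OO_F^\times$, the group $Z_U:=F^\times\backslash\Ad_F^\times/U$ is a real Lie group of dimension $d$. We orient it by the invariant form $\bigwedge_vdy_v/y_v$. Write $Z$ for $Z_U$ when $U=\widehat\OO_F^\times$. The covering $Z_U\to Z$ is Galois with group $\widehat\OO_F^\times/U$. If $h(U)\subset K$, then
\[
\mathrm i\colon Z_U\to Y_K,\qquad y\mapsto(\sqrt{-1}\,y_\infty,h(y_f))
\]
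is well defined. It is proper, because the ideles of norm one are compact modulo $F^\times$, and $\mathrm i(y)$ leaves every compact set as $|y|$ tends to $0$ or $\infty$. Put
\[
\cC_Z^\bullet:=\varinjlim_{U\supset(\widehat\OO_F^p)^\times}C_c^\bullet(Z_U,L/\OO)\ ,\qquad\cF:=C^\infty(\Gamma,\OO)\ .
\]
Through the cyclotomic character of $F^\times\backslash\Ad_F^\times$, an element of $\cF$ is a locally constant function on $Z_U$ for small $U$. So $\xi\otimes f\mapsto f\cdot\mathrm i^*\xi$ is a $(\Qp^\times)^\Delta$-equivariant morphism $\cC^\bullet\otimes\cF\to\cC_Z^\bullet$.

For a complex $\mathcal B$ of smooth torsion modules over $\OO[(\Qp^\times)^\Delta]$, define $Q(\mathcal B)$ as follows. Take $C_\Delta$-invariants, then form the Koszul cochain complex of the $h_v(\gamma)^{-1}-1$ (degrees $0$ to $d$), then the Koszul chain complex of the $h_v(p)-1$ (degrees $-d$ to $0$). We have $(\cH\otimes\cF)^\vee=M\hot\Lambda^\sharp$, and self-duality of Koszul complexes gives
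\begin{equation}\label{kosdual}
H^0Q(\cH\otimes\cF)^\vee=H^d\Kos(M\hot\Lambda^\sharp)\ .
\end{equation}

The Hecke module $H^\bullet(\cC)$ is supported at finitely many maximal ideals, namely those occurring at one pro-$p$ level. By the hypercohomology spectral sequence the same holds for $H^dQ(\cC\otimes\cF)$. So this module is the direct sum of its localizations. By the vanishing theorem, the summand at $\mm$ is $H^0Q(\cH\otimes\cF)$.

The terms of $\cC_Z^\bullet$ are unions of coinduced modules, hence acyclic for $T_0$. So the first two operations in $Q$ turn $\cC_Z^\bullet$ into a complex quasi-isomorphic to $C_c^\bullet(Z,L/\OO)$, by \cite[Prop.~2.1.7]{PZ}. The latter has no cohomology above degree $d$. Hence $H^dQ(\cC_Z)$ is the module of coinvariants of $H_c^d(Z,L/\OO)$ under the $h_v(p)$. Integration over $Z$ is invariant under translation, so it factors through these coinvariants. We obtain a linear form
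\[
H^0Q(\cH\otimes\cF)\hookrightarrow H^dQ(\cC\otimes\cF)\longrightarrow H^dQ(\cC_Z)\xrightarrow{\ \int_Z\ }L/\OO\ .
\]
By \eqref{kosdual} it is a class $\lambda\in H^d\Kos(M\hot\Lambda^\sharp)$. We write $\lambda(\chi)$ for its specialization at a character $\chi$ of $\Gamma$.

Let $\pi$ be classical and let $\chi(\alpha)=\eta(\alpha)\alpha^j$ be critical for $\pi$. We also regard $\chi$ and $\eta$ as idele class characters. Let $\mathfrak d$ be a finite idele generating the different, with trivial components above $p$. We write $L^{(p)}$ for the finite part of an $L$-function without the Euler factors above $p$.

\begin{pro}\label{period}
There are $c_\pi\in m(\pi)$, rational over $\overline{\mathbb Q}$ in Betti cohomology, and periods $\Omega_\pi^\pm\in\mathbb C^\times$, such that for all critical $\chi$
\[
\chi(\mathfrak d)\,\langle\lambda(\chi),\iota_{c_\pi}(y_\chi)\rangle=L^{alg}(\pi,\chi):=\frac{L^{(p)}(\pi\otimes\eta,\frac12+j)}{(-2\pi i)^{\sum_v(a_v+j)}\,\Omega_\pi^{\chi(-1)}}\ .
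\]
If $L^{alg}(\pi,\chi)=0$, then $\langle\lambda(\chi),\iota_c(y_\chi)\rangle=0$ for all $c\in m(\pi)$.
\end{pro}
\begin{proof}
\emph{Step 1: reduction to a classical integral.} Let $y$ be an integral multiple of $\iota_c(y_\chi)$, and let $\tau$ be the $\OO[\overline K]$-module it generates. This is a lattice in a locally algebraic representation. By \eqref{descent}, its inclusion in $\tH$ is the class of a compactly supported cocycle $\xi$ with coefficients in the local system dual to $\tau$, and this class lies in the $\mm$-part. Modulo $\varpi^n$, the cocycle $\xi(y)\otimes\chi$ is a $T_0$-invariant element of $\cC^d\otimes\cF$. Its class lies in the summand $H^0Q(\cH\otimes\cF)$, where it is the class of $y\otimes\chi$. Letting $n\to\infty$, we get
\[
\langle\lambda(\chi),y\rangle=\int_Z\chi\cdot\mathrm i^*\xi(y)\ .
\]
By Proposition \ref{kirillov}(2) we have $y_\chi=\bigotimes_v(1_{\Zp^\times}\eta^{-1}\otimes w_j)$. The map $c$ sends $\bigotimes_v1_{\Zp^\times}\eta^{-1}$ to a cuspidal class with coefficients in $A^*$. Over $\mathbb C$ we represent this class by a rapidly decreasing $\GL_2(F)$-equivariant form $\Theta$ with values in $A^*$. The comparison between the $p$-adic and the algebraic local system is multiplication by the component at $p$. On $\otimes_vw_j$ this cancels the algebraic part of $\chi$. So $\langle\lambda(\chi),\iota_c(y_\chi)\rangle$ is equal to
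\[
\int_{F^\times\backslash\Ad_F^\times}\eta(y)|y|^jN(y_\infty)^{-j}\,\langle\mathrm i^*\Theta,\otimes_vw_j\rangle\ ,
\]
where $\widehat\OO_F^\times$ has volume $1$.

\emph{Step 2: unfolding.} Let $\Theta$ be the holomorphic form attached to a Whittaker function $\mathcal W$ of $\pi_f$. It is the sum of the translates by $h(F^\times)$ of the form
\[
\mathcal W(g_f)\bigwedge_ve^{2\pi iz_v}\,u(z_v)\ell_v\,dz_v\ ,
\]
supported on the product of the upper half planes. Here $\ell_v\in A_v^*$ is evaluation of polynomials at $0$, so $\langle u(z)\ell_v,w_j\rangle=w_j(z)$. The integral unfolds into a product of local integrals. As usual, one inserts $|y|^s$ and continues analytically to $s=0$ \cite[\S11]{JL}. The factor at a real place is
\[
\int_0^{i\infty}e^{2\pi iz}\frac{z^{j+a_v-1}}{(j+a_v-1)!}\,dz=(-2\pi i)^{-(a_v+j)}\ .
\]
The factor at $v\mid p$ is $\int_{\Zp^\times}\eta^{-1}\eta=1$. At the other places we get the usual zeta integrals, which are entire multiples of the local $L$-factors. For the normalized new vector their product is $\chi(\mathfrak d)^{-1}L^{(p)}(\pi\otimes\eta,\frac12+j)$.

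\emph{Step 3: signs.} The group $\{\pm1\}^\Delta$ acts on $Z$ by translations, compatibly with $\mathrm i$. So the integral only sees the component of $c$ on which every partial conjugation acts by $\chi(-1)$. Each element of this component is the projection of a holomorphic class. This proves the last statement. For the new vector, write the two projections as $\Omega_\pi^\pm c^\pm$, where $c^\pm$ takes $\overline{\mathbb Q}$-valued Kirillov functions to $\overline{\mathbb Q}$-rational classes. This is possible by multiplicity one. Then $c_\pi:=c^++c^-$ has the required property.
\end{proof}

\subsection{The interpolation formula}

Let $r\colon M\to\DD(\VV)$ be the universal $\psi$-map, and let $[\mathfrak d]\in\Gamma\subset\Lambda^\times$ be the image of $\mathfrak d$. Using \eqref{transfer}, we define the \emph{zeta class}
\[
\mathbf z:=[\mathfrak d]\cdot r_*\lambda\ \in\ H^d(\GD,\VV\hot\Lambda^\sharp)\ .
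\]
For classical $\pi$ put $\mathbf z_\pi:=\kappa^{-1}\operatorname{sp}_{c_\pi}(\mathbf z)$. It lies in $H^d(\GD,(\boxtimes_vW_v^\circ)\otimes\Lambda^\sharp)[1/p]$.

\begin{thm}\label{main}
Let $p\geq5$ split completely in the totally real field $F$, and assume that $\overline\rho$ has non-solvable image.
\begin{enumerate}
\item The $\TT$-module $\VV$ is finitely generated. Its fibre at a non-ordinary classical $\pi$ is $\big(\boxtimes_vV_v^*(1)\big)\otimes m(\pi)^*$.
\item For every classical $\pi$ and every character $\chi$ critical for $\pi$ we have
\[
\exp^*(\mathbf z_\pi(\chi))=L^{alg}(\pi,\chi)\ .
\]
If this number is zero, then $\exp^*(\operatorname{sp}_c\mathbf z(\chi))=0$ for all $c\in m(\pi)$.
\item The annihilator of $\mathbf z$ in $\TT[[\Gamma]]$ is zero.
\end{enumerate}
\end{thm}
\begin{proof}
Finite generation is Proposition \ref{universal}. At a non-ordinary point the fibre of $E$ is the matrix algebra $\operatorname{End}(W_\pi)$. So the rest of (1) follows from Corollary \ref{fibre}.

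By definition, $\DD(\operatorname{sp}_c)\circ r$ is the $\psi$-map attached to $\iota_c^*$. Hence Proposition \ref{recip} gives
\[
\exp^*(\operatorname{sp}_c\mathbf z(\chi))=\kappa\,\chi(\mathfrak d)\langle\iota_c^*\lambda(\chi),y_\chi\rangle=\kappa\,\chi(\mathfrak d)\langle\lambda(\chi),\iota_c(y_\chi)\rangle\ .
\]
Now (2) follows from Proposition \ref{period}.

Let $f\in\TT[[\Gamma]]$ kill $\mathbf z$. Let $\pi$ be classical with $(a_v,b_v)=(2,-1)$ for all $v$. Then $\pi$ is unitary and $j=1$ is critical. The values $L^{(p)}(\pi\otimes\eta,\frac32)$ are given by convergent Euler products, so they are non-zero. By (2), the measure $x_\pi(f)$ vanishes at $\alpha\mapsto\eta(\alpha)\alpha$ for all $\eta$. Hence $x_\pi(f)=0$. The products of locally constant functions with matrix coefficients of $\bigotimes_v\operatorname{Sym}^2\otimes\det^{-1}$ span a dense subspace of $C(\overline K,L)$. So these $\pi$ span a dense subspace of $\tH$, and $\bigcap_\pi\ker x_\pi=0$. Therefore $f=0$.
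\end{proof}

Put $\cN:=(\VV\otimes_\TT(\boxtimes_v\mathbb Y_v)^*)_{\GD}$. This is a finitely generated $\TT$-module. It comes with a $\GD$-equivariant map
\begin{equation}\label{coev}
\VV\longrightarrow(\boxtimes_v\mathbb Y_v)\otimes_\TT\cN\ ,
\end{equation}
which is universal among maps to modules of this form. By Corollary \ref{fibre}, the fibre of $\cN$ at a non-ordinary classical $\pi$ is $m(\pi)^*$.

\begin{rem}
Assume that $\overline\rho|_{G_{F_v}}$ is absolutely irreducible for all $v\in\Delta$. Then $E$ is a matrix algebra over $\TT$ and \eqref{coev} is an isomorphism. So
\[
\mathbf z\in\Big(\bigotimes_{v\in\Delta,\ \TT[[\Gamma]]}H^1_{Iw}(F_v,\rho^*(1))\Big)\otimes_\TT\cN\ ,
\]
and the first factor is free of rank $2^d$ over $\TT[[\Gamma]]$.
\end{rem}

\section{$p$-adic $L$-functions}\label{appl}

\subsection{The twists of one form}

Let $\pi$ be classical. The ring $\Lambda_L:=\Lambda[1/p]$ is a finite product of principal ideal domains. The perfect complex $R\Gamma(F_v,W_v^\circ\otimes\Lambda^\sharp)[1/p]$ has $H^0=0$, its $H^1$ has rank $n_v:=\dim W_v\leq2$, and its $H^2$ is torsion \cite{PR}. So it decomposes as $\mathbf H_v[-1]\oplus\mathbf T_v$, where $\mathbf H_v$ is free of rank $n_v$ and $\mathbf T_v$ has torsion cohomology. Choose a basis $(\mathbf b_{v,i})_{1\leq i\leq n_v}$ of $\mathbf H_v$. For critical $\chi$ put
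\[
e_{v,i}(\chi):=\exp^*(\mathbf b_{v,i}(\chi))\ .
\]
These numbers are defined in terms of the local representation $W_v$ alone.

\begin{thm}\label{measures}
There are bounded measures $\cL_{\mathbf i}(\pi)\in\Lambda_L$, indexed by $\mathbf i\in\prod_v\{1,\dots,n_v\}$, such that
\[
L^{alg}(\pi,\chi)=\sum_{\mathbf i}\chi(\cL_{\mathbf i}(\pi))\prod_{v\in\Delta}e_{v,i_v}(\chi)
\]
for every critical $\chi$ whose restriction to $G_{F_v}$ is different from $W_v$ for all $v$. This excludes at most $d$ characters, and none if $\pi$ is non-ordinary.
\end{thm}
\begin{proof}
By the K\"unneth formula,
\[
R\Gamma(\GD,(\boxtimes_vW_v^\circ)\otimes\Lambda^\sharp)[1/p]=\bigotimes_{v,\Lambda_L}^{\mathbb L}(\mathbf H_v[-1]\oplus\mathbf T_v)\ .
\]
Let $\cL_{\mathbf i}(\pi)$ be the coordinates of the component of $\mathbf z_\pi$ in $\bigotimes_v\mathbf H_v$. For $\chi$ as in the statement, $W_v\otimes\chi^{-1}$ has no $H^0$ and no $H^2$. So the derived specialization of $\mathbf T_v$ at $\chi$ is zero. Hence $\mathbf z_\pi(\chi)=\sum_{\mathbf i}\chi(\cL_{\mathbf i}(\pi))\bigotimes_v\mathbf b_{v,i_v}(\chi)$, and we apply Theorem \ref{main}(2).
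\end{proof}

\begin{rem}
The theorem applies to every modular elliptic curve over $F$ whose mod $p$ representation has non-solvable image. The curve may have any combination of good, multiplicative and additive reduction above $p$.
\end{rem}

\subsection{Central values in the deformation space}\label{seccentral}

Assume that $\det\overline\rho=\varepsilon\bmod\varpi$ and that $H^0(F_v,\overline\rho)=0$ for all $v\in\Delta$. Let $R$ be the largest quotient of $\TT$ over which $\det\rho=\varepsilon$. A classical point factors through $R$ exactly when $\pi$ has trivial central character. In that case $b_v=1-a_v$, and the trivial character of $\Gamma$ is critical. Define the completed local signs by
\[
\widehat\epsilon(\pi):=\big((-1)^{a_v-1}\epsilon(\pi_v,\tfrac12)\big)_{v\in\Delta}\in\{\pm1\}^\Delta\ .
\]

The representation $\mathbb Y_v\otimes R$ is symplectic self-dual. Its cohomology is a free $R$-module $H_v$ of rank two, placed in degree one. By \cite[Thm.~1.3]{BKNO} there is a decomposition $H_v=H_v^+\oplus H_v^-$ into free modules of rank one with the following property: at a classical point, $H_v^{-\widehat\epsilon(\pi)_v}$ specializes to the Bloch--Kato subspace $H^1_f$. Choose generators $\mathbf b_v^\pm$ of $H_v^\pm$.

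Let $\cN^+$ be the part of $\cN\otimes_\TT R$ fixed by the partial conjugations. Specialize $\mathbf z$ at the trivial character of $\Gamma$ and apply \eqref{coev}. This gives an element
\[
\sum_{\epsilon\in\{\pm1\}^\Delta}\Big(\bigotimes_v\mathbf b_v^{\epsilon_v}\Big)\otimes\cL^\epsilon\ \in\ \Big(\bigotimes_{v,R}H_v\Big)\otimes_R\cN^+\ ,
\]
which defines $2^d$ elements $\cL^\epsilon\in\cN^+$.

\begin{thm}\label{central}
Let $\pi$ be classical and non-ordinary with trivial central character, and put $\epsilon:=\widehat\epsilon(\pi)$. Regard $c_\pi$ as a linear form on the fibre of $\cN^+$ at $\pi$. Then
\[
c_\pi(\cL^\epsilon)\prod_{v\in\Delta}\exp^*(x_\pi(\mathbf b_v^{\epsilon_v}))=\kappa L^{alg}(\pi,1)\ ,
\]
and the factors in the product are non-zero. Moreover, $L(\pi,\frac12)\neq0$ if and only if $\cL^\epsilon$ has non-zero image in the fibre of $\cN^+$ at $\pi$.
\end{thm}
\begin{proof}
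Each $\pi_v$ is unitary and generic, so $L(\pi_v,s)$ has no pole at $s=\frac12$. Hence $L^{alg}(\pi,1)$ vanishes if and only if $L(\pi,\frac12)$ does. For the same reason $D_{cris}(V_v)^{\varphi=1}=0$. So the exponential map of $V_v$ is injective, and $\exp^*$ is non-zero on $H^1(F_v,V_v^*(1))$. As $\exp^*$ vanishes on $H^1_f$, it kills $x_\pi(\mathbf b_v^{-\epsilon_v})$ and does not kill $x_\pi(\mathbf b_v^{\epsilon_v})$. Therefore, for every $c\in m(\pi)$ fixed by the partial conjugations,
\[
\exp^*(\operatorname{sp}_c\mathbf z(1))=c(\cL^\epsilon)\prod_v\exp^*(x_\pi(\mathbf b_v^{\epsilon_v}))\ .
\]
Only the component $c^+$ of $c_\pi$ contributes at the trivial character. Both statements now follow from Theorem \ref{main}(2).
\end{proof}

\begin{cor}\label{open}
Keep the assumptions of this subsection. Let $\pi_0$ be classical and non-ordinary, with trivial central character and prime-to-$p$ conductor $\nn$. Assume that $L(\pi_0,\frac12)\neq0$. There is an element $f\in\TT$ with $x_{\pi_0}(f)\neq0$ such that $L(\pi,\frac12)\neq0$ for every classical $\pi$ with trivial central character satisfying
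\[
\widehat\epsilon(\pi)=\widehat\epsilon(\pi_0)\qquad\text{and}\qquad x_\pi(f)\neq0\ .
\]
In particular, there is an integer $n$ such that the last condition may be replaced by the congruence of the Hecke eigenvalues of $\pi$ and $\pi_0$ modulo $p^n$.
\end{cor}
\begin{proof}
Put $\epsilon:=\widehat\epsilon(\pi_0)$. The fibre of $\cN^+$ at $\pi_0$ is dual to $(\pi_0^{p\infty})^{K^p}$, which is a line by the theory of new vectors. By Theorem \ref{central} this fibre is generated by $\cL^\epsilon$. So the finitely generated $\TT$-modules $\cN^+/R\cL^\epsilon$ and $M_2(\TT)/E_v$ $(v\in\Delta)$ have zero fibre at $\pi_0$. Choose $f$ annihilating all of them, with $x_{\pi_0}(f)\neq0$.

Let $\pi$ be as in the statement. Since $f$ kills the $M_2(\TT)/E_v$, the representation $\pi$ is non-ordinary. So the fibre of $\cN^+$ at $\pi$ is dual to $(\pi^{p\infty})^{K^p}\neq0$, and it is generated by $\cL^\epsilon$. Theorem \ref{central} gives $L(\pi,\frac12)\neq0$. Finally, the Hecke operators generate $\TT$ topologically, so any $n>v_p(x_{\pi_0}(f))$ has the required property.
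\end{proof}

\end{document}
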